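\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,cmll}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\Thin}{\mathbf{Thin}}
\newcommand{\Dist}{\mathbf{Dist}}
\newcommand{\TDist}{\mathbf{TDist}}
\newcommand{\Esp}{\mathbf{Esp}}
\newcommand{\SEsp}{\mathbf{SEsp}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fam}{\operatorname{\mathbf{Fam}}}
\newcommand{\Sym}{\operatorname{\mathbf{Sym}}}
\newcommand{\Tree}{\operatorname{\mathbf{Tree}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
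\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\lin}{\multimap}
\newcommand{\tto}{\Rightarrow}
\newcommand{\pperp}{\mathbin{\perp\!\!\!\perp}}
\newcommand{\D}[1]{\lVert #1\rVert}

\begin{document}

\title{The Linear Logic of Thin Spans of Groupoids\\
and Their Image in Generalized Species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clairambault and Forest introduced a bicategory $\Thin$ of thin spans of
groupoids with a pseudocomonad $\oc$, and proved that its Kleisli
bicategory $\Thin_\oc$ is cartesian closed.

We strengthen this theorem: $\Thin$ is a bicategorical model of classical
differential linear logic with fixpoints, and it embeds locally fully
faithfully in distributors, preserving this structure. Thus $\Thin_\oc$ is
a cartesian closed bicategory of generalized species. We characterize these
species by a condition on their stabilizers, which is decidable at all
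closed formulas. We also show that $\Thin$ has a free exponential, and that
$\oc$ is not free. Finally, we compare thin spans with the stable species of
Fiore, Galal and Paquet. The latter are the double orthogonal completion of
the former, and the two agree at a simple type exactly when its order is at
most two. From order three on, they are separated by obstructions in group
cohomology, of unbounded rank.
\end{abstract}

\section{Introduction}

Quantitative models of linear logic \cite{Girard} describe a program by its
executions and the resources that they consume. Their bicategorical versions
keep a witness for each execution, so they must say what happens to a
witness when copies of a resource are permuted. In the bicategory $\Dist$ of
distributors, and in its Kleisli bicategory $\Esp$ of \emph{generalized
species} \cite{FGHW}, every permutation acts on the witnesses. The
\emph{thin spans} of Clairambault and Forest \cite{CF23}, which descend from
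thin concurrent games \cite{CCW}, are more economical. A thin span commits
to names for the copies it uses, and two biorthogonality conditions ensure
that the choice is harmless. The main theorem of \cite{CF23} is that the
resulting Kleisli bicategory $\Thin_\oc$ is cartesian closed.

Much more is known about distributors. They form a fully coherent
bicategorical model of differential linear logic, with a free exponential
\cite{FGH}. For thin spans, the linear structure has been described as a
Seely category up to the existence of invertible $2$-cells \cite{BCCF}, and
there is a pseudofunctor $\Thin_\oc\to\Esp$ preserving the interpretation of
terms \cite{CF24}. This leaves two questions. Does $\Thin$ have the full
two-dimensional structure of $\Dist$? And which species come from thin
spans? The second question has a natural candidate answer. \emph{Stable
species} \cite{FGP} are cut out of $\Esp$ by asking that a program and its
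environment share no nontrivial symmetry, which closely resembles thinness.

\paragraph{Contributions}
We answer both questions by replacing the biorthogonality conditions of
\cite{CF23} with conditions on families of sets, one object at a time. We
prove the following.
\begin{enumerate}[(1)]
\item The pseudofunctor $\Thin\to\Dist$ is locally fully faithful. A
distributor is in its image iff each of its stabilizers fixes what we call a
\emph{total set} (Theorem~\ref{thm:embed}). At closed formulas, this
property of a subgroup is decidable (Proposition~\ref{prop:dec}).
\item $\Thin$ is a $*$-autonomous bicategory with biproducts, and $\oc$ is a
linear exponential pseudocomonad with a codereliction. The induced embedding
$\Thin_\oc\to\Esp$ is cartesian closed (Theorem~\ref{thm:dill}). Terms and
types have fixpoints (Proposition~\ref{prop:fix}).
\item $\Thin$ has cofree symmetric pseudocomonoids. They are built from
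binary trees, and differ from $\oc$ (Theorem~\ref{thm:free}).
\item At closed formulas, thin spans yield stable species and generate them
under double orthogonality (Proposition~\ref{prop:boolean}). At a simple
type they yield all stable species iff the order is at most two. At higher
orders, the image cannot be recognized by testing subgroups with a bounded
number of generators (Theorem~\ref{thm:order}).
\end{enumerate}

\paragraph{Outline}
Section~\ref{sec:back} recalls the three models. Section~\ref{sec:embed}
gives the local description of thin groupoids and the embedding.
Section~\ref{sec:ll} derives the logical structure, and
Section~\ref{sec:stable} makes the comparison with stable species. The
appendix contains the coherence verifications.

\section{Thin Spans, Distributors, Kits}\label{sec:back}

All groupoids are small, and $\Aut(a)$ is the automorphism group of an
object $a$. We use the axiom of choice.

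\subsection{Thin Spans}

The material in this subsection is from \cite{CF23}.

\subsubsection{Thin groupoids}
A \textbf{prestrategy} on a groupoid $A$ is a groupoid $S$ with a functor
$\partial:S\to A$. For prestrategies $S,T$ on $A$, write $S\perp T$ if every
$\theta:\partial s\to\partial t$ factors as
$\partial\psi\circ\partial\varphi$ for some $\varphi:s\to s'$ and
$\psi:t'\to t$ with $\partial s'=\partial t'$. This says that the pullback
of $S$ and $T$ is a bipullback. Write $S\pperp T$ if moreover this pullback
has only identity morphisms.

A \textbf{thin groupoid} is a groupoid $A$ with subgroupoids $A_-$ and $A_+$
containing all objects, whose morphisms are called \emph{negative} and
\emph{positive}, and with classes of prestrategies $\T_A\subseteq\U_A$ such
that
\[
\U_A^{\perp\perp}=\U_A,\quad \T_A^{\pperp\pperp}=\T_A,\quad
A_-\in\T_A,\quad A_+\in\T_A^{\pperp}.
\]
Here the $\pperp$-orthogonal of a subclass of $\U_A$ is taken inside
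$\U_A^\perp$, and conversely. Members of $\T_A$ are \textbf{strategies}.

\subsubsection{Constructions}
The dual $A^\perp$ exchanges the polarities and has classes $\U_A^\perp$ and
$\T_A^{\pperp}$. We write $1$ or $o$ for the trivial groupoid and $\top$ for
the empty one. The groupoid $\Fam A$ consists of families $(a_i)_{i\in I}$
with $I\subseteq\mathbb N$ finite. A morphism to $(b_j)_{j\in J}$ is a
bijection $\pi:I\to J$ with morphisms $a_i\to b_{\pi i}$.

The thin groupoids $A\otimes B$, $A\with B$ and $\oc A$ are carried by
$A\times B$, $A+B$ and $\Fam A$. Their classes $\U$ and $\T$ are the
respective double orthogonals of the prestrategies $S\times T$, $S+T$ and
$\Fam S$, for $S,T$ in the corresponding classes of $A,B$. Polarities are
componentwise, except that a positive morphism of $\Fam A$ must also have
$\pi=\id$. We set $A\lin B=(A\otimes B^\perp)^\perp$.

Restricting to the index sets $\{0,\dots,n-1\}$ gives the groupoid $\Sym A$
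of lists, made thin by the same recipe \cite{CF24}. The letter $M$ will stand
for either $\Fam$ or $\Sym$.

\subsubsection{The bicategory}
A $1$-cell $A\to B$ of $\Thin$ is a strategy on $A\lin B$, hence a span.
Composition $T\odot S$ is by pullback, and the two legs over the middle
groupoid are always related by $\perp$. A $2$-cell $S\to T$ is a
\textbf{positive morphism}: a functor $F:S\to T$ with a natural
transformation $\phi:\partial\Rightarrow\partial F$ whose components are
positive.

For $F:B\to A$, let $\check F$ be the span from $A$ to $B$ with legs $F$ and
$\id_B$. The pseudocomonad $\oc$ applies $\Fam$ to spans. Its counit and
comultiplication are $\check\eta$ and $\check\mu$, where $\eta:A\to MA$
forms a singleton family and $\mu:MMA\to MA$ flattens a family of families.

\subsection{Distributors and Generalized Species}

An \textbf{action} of $A$ is a functor $X:A\to\Set$; we write
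$\alpha\cdot x$ for $X(\alpha)(x)$. Since a groupoid is isomorphic to its
opposite, we treat a \textbf{distributor} $A\to B$ as an action of
$A\times B$. The composite $(Y\circ X)(a,c)$ consists of the pairs in
$\coprod_b X(a,b)\times Y(b,c)$ modulo the diagonal action of $B$. With
natural transformations as $2$-cells, this gives the bicategory $\Dist$.

A functor $F:B\to A$ induces a distributor $F^*:A\to B$ with
$F^*(a,b)=A(a,Fb)$. The formula
\[
MX\big((a_i)_{I},(b_j)_{J}\big)=
\coprod_{\pi:I\cong J}\ \prod_{i\in I}X(a_i,b_{\pi i})
\]
extends $M$ to distributors. With $\eta^*$ and $\mu^*$ it makes $\Sym$ a
pseudocomonad, whose Kleisli bicategory is $\Esp$ \cite{FGHW}.

We use the notions of \emph{linear exponential pseudocomonad} and
\emph{codereliction} of Fiore, Gambino and Hyland, and the following result
of theirs \cite[Sec.~8, in particular Thm.~8.1 and its proof]{FGH}. They
work with all small categories, among which groupoids are closed under the
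constructions involved.

\begin{fact}\label{fact}
The bicategory $\Dist$ is compact closed for $\times$, and has finite
biproducts given by $+$. Moreover:
\begin{enumerate}[(a)]
\item $\Sym$ is a linear exponential pseudocomonad. Its structural $1$-cells
are the $F^*$, for $F$ among $\eta$, $\mu$, concatenation, the empty list
$1\to\Sym A$, unzipping $\Sym(A\times B)\to\Sym A\times\Sym B$, and
$\Sym 1\to 1$. The transpose of $\eta^*$ is a codereliction.
\item $\Sym A$ is the \textbf{cofree} symmetric pseudocomonoid on $A$: for
each symmetric pseudocomonoid $C$, composition with $\eta^*$ is an
equivalence from the category of pseudomorphisms $C\to\Sym A$ to
$\Dist(C,A)$.
\end{enumerate}
\end{fact}

\subsection{Stable Species, and Other Related Work}

\subsubsection{Kits}\label{sec:kits}
Following Fiore, Galal and Paquet \cite{FGP}, a \textbf{kit} $\cK$ on a
groupoid gives for each $a$ a set $\cK(a)$ of subgroups of $\Aut(a)$, stably
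under conjugation. The kit $\cK^\perp$ consists of the subgroups meeting
every member of $\cK$ trivially. Their model uses the kits with
$\cK^{\perp\perp}=\cK$. It assigns such a kit $\cS_A$ to each
\textbf{closed formula}
\[
A,B::=o\mid\top\mid A^\perp\mid A\otimes B\mid A\with B\mid\Sym A .
\]
One has $\cS_{A^\perp}=\cS_A^\perp$, and $\cS_{A\with B}$ is defined
componentwise. The kit $\cS_{A\otimes B}$ is the double orthogonal of the
products $H\times H'$ with $H\in\cS_A$ and $H'\in\cS_B$. The kit
$\cS_{\Sym A}$ is the double orthogonal of the subgroups all of whose
elements $(\pi,(h_i))$ satisfy the following: the composite of the $h_i$
around any cycle of $\pi$ lies in a member of $\cS_A$.

Writing $A\tto B=\Sym A\lin B$, the category $\SEsp(A,B)$ of \textbf{stable
species} is the full subcategory of $\Esp(A,B)$ on the distributors whose
stabilizers lie in $\cS_{A\tto B}$.

\subsubsection{Other related work}
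The closest earlier work is \cite{CF24}. The pseudofunctor $\Thin\to\Dist$,
its description by positive representatives and its lifting to Kleisli
bicategories for $\Sym$ all come from there, following an analogous
construction for games \cite{COP}. We rebuild it in a form adapted to our
purpose. A different span model of differential linear logic, based on
homotopy theory, is developed in \cite{Mellies,MOV}. Tsukada, Asada and
Hirata \cite{TAH} combine stability with a notion of totality for
distributors, to obtain definability for multiplicative linear logic.

The spaces used below combine Loader's totality spaces \cite{Loader} with the
duality between a family of sets and its blocker \cite{EF}. Refining a model
by an orthogonality, and checking that its structure lifts, is the method of
Hyland and Schalk \cite{HS}.

\section{Thin Spans as Distributors}\label{sec:embed}

The classes $\U_A$ and $\T_A$ are hard to inspect directly. We show that
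they amount to families of subsets of the set of morphisms out of each
object. We first study such families alone.

\subsection{Spaces}

\subsubsection{Definition}
For a family $\cU$ of subsets of $\Omega$, let $\cU^*$ consist of the
subsets meeting every member of $\cU$. If $\cU$ is closed under supersets,
then $\cU^{**}=\cU$, because the complement of any $u\notin\cU$ belongs to
$\cU^*$.

\begin{definition}
A \textbf{space} $X=(\Omega,\cU,\cT)$ is a nonempty set $\Omega$ with
families of subsets $\cT\subseteq\cU$, where $\cU$ is closed under
supersets. Writing
\[
\cT^\circ=\{v\in\cU^*\mid \forall u\in\cT,\ |u\cap v|=1\},
\]
we require that $\cT$ and $\cT^\circ$ both cover $\Omega$, and that
\[
\cT=\{u\in\cU\mid \forall v\in\cT^\circ,\ |u\cap v|=1\}.
\]
\end{definition}

Members of $\cU$, $\cT$, $\cU^*$ and $\cT^\circ$ are called
\textbf{uniform}, \textbf{total}, \textbf{co-uniform} and \textbf{co-total}.
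The dual $X^\perp=(\Omega,\cU^*,\cT^\circ)$ is a space, and
$X^{\perp\perp}=X$. We will use a simple observation:
\begin{itemize}
\item[($\star$)] if $u\subseteq w$, and $\Omega$ is covered by sets that
meet $u$ and meet $w$ only once, then $u=w$.
\end{itemize}
In particular, total sets are minimal among uniform sets.

\subsubsection{Constructions}
No closure operation is needed to form products and sums of spaces.

\begin{lemma}\label{lem:spaces}
The following define spaces.
\begin{enumerate}[(a)]
\item The product $X\otimes Y$, on $\Omega_X\times\Omega_Y$. Its uniform
sets are those containing a product of uniform sets, and its total sets are
the products of total sets. Products of co-total sets are co-total.
\item The sum $\sum_kX_k$ of a nonempty family, on $\coprod_k\Omega_{X_k}$.
A set is uniform, or total, when all its components are. The co-total sets
are exactly the co-total sets of the individual summands.
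\end{enumerate}
\end{lemma}
\begin{proof}
(a) A product $v\times v'$ of co-total sets meets each uniform set, and meets
each total set once. These products cover, as do the total sets. Let $w$
contain a product $u\times u'$ of uniform sets and meet each co-total set
once. By ($\star$), $w=u\times u'$. Hence $|u\cap v|\,|u'\cap v'|=1$ for all
co-total $v,v'$, so $u$ and $u'$ are total.

(b) A co-total set of a summand is co-total in the sum, and the axioms
follow. Conversely, let $v$ be co-total in the sum. Some component $v_k$ is
co-uniform, since otherwise we could assemble a uniform set missing $v$.
Then $v_k$ is co-uniform in the sum, and $v=v_k$ by minimality.
\end{proof}

For a nonempty set $L$, let $\widehat L$ be the space on $L$ whose only
uniform set, and only total set, is $L$. In its dual, the uniform sets are
the nonempty ones and the total sets are the singletons. We call such a dual
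\textbf{flat}. Finite products of flat spaces are flat.

Set $X\lin Y=(X\otimes Y^\perp)^\perp$. For
$r\subseteq\Omega_X\times\Omega_Y$ and $u\subseteq\Omega_X$, let $r[u]$ be
the image of the projection $r\cap(u\times\Omega_Y)\to\Omega_Y$.

\begin{lemma}\label{lem:maps}
A set $r$ is total in $X\lin Y$ iff $r[u]$ is uniform for each uniform $u$
and, for each total $u$, the projection is injective and $r[u]$ is total.
Consequently:
\begin{enumerate}[(a)]
\item if inverse image along $f:\Omega_Y\to\Omega_X$ preserves uniform sets
and total sets, then the graph of $f$ is total in $X\lin Y$;
\item if $r$ and $r'$ are total in $X\lin Y$ and $X'\lin Y'$, then their
product is total in $X\otimes X'\lin Y\otimes Y'$;
\item if each $r_k$ is total in $X\lin Y_k$, then their union is total in
$X\lin\sum_kY_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $r$ meets $u\times v$ iff $r[u]$ meets $v$. So $r$ is uniform iff
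the first condition holds. It is then total iff $|r\cap(u\times v)|=1$ for
all total $u$ and co-total $v$. As the co-total sets cover $\Omega_Y$, this
is equivalent to the second condition. The consequences follow from
Lemma~\ref{lem:spaces}, the relevant images being $f^{-1}(u)$,
$r[u]\times r'[u']$ and $\coprod_kr_k[u]$.
\end{proof}

\subsection{Thin Groupoids as Families of Spaces}

\subsubsection{Traces}
A prestrategy $S$ on $A$ induces an action $\D S$ of $A$. The elements of
$\D S(a)$ are the classes $[s,\theta]$ of pairs with
$\theta:a\to\partial s$, where $(s,\theta)$ is identified with
$(s',\partial\varphi\circ\theta)$ for each $\varphi:s\to s'$. The action is
$\alpha\cdot[s,\theta]=[s,\theta\alpha^{-1}]$. Thus $\D S$ is presented by
the generators $[s]=[s,\id]$ and the relations
$\partial\varphi\cdot[s]=[s']$.

Let $\Omega_a$ be the set of all morphisms of $A$ with domain $a$. A
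morphism $\alpha:a\to a'$ transports $\Omega_a$ to $\Omega_{a'}$ by
$\omega\mapsto\omega\alpha^{-1}$. In particular $\Aut(a)$ acts \emph{freely}
on $\Omega_a$. The \textbf{trace} of $[s,\theta]\in\D S(a)$ is the nonempty
set
\[
\tr[s,\theta]=\{\partial\varphi\circ\theta\mid
\varphi\text{ has domain }s\}\subseteq\Omega_a .
\]
It is well defined and commutes with transport.

Call $S$ \textbf{reduced} if $\partial$ sends only identities to identities.
Then $\varphi\mapsto\partial\varphi\circ\theta$ is a bijection from the
morphisms out of $s$ onto the trace. If $S\pperp A_+$ or $S\pperp A_-$, then
$S$ is reduced, since a $\varphi$ sent to an identity gives a morphism
$(\varphi,\id)$ of the pullback.

\begin{lemma}\label{lem:traces}
Let $S,T$ be prestrategies on $A$.
\begin{enumerate}[(a)]
\item $S\perp T$ iff, at each object of $A$, every trace of $S$ meets every
trace of $T$.
\item If $S$ and $T$ are reduced, then $S\pperp T$ iff all these
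intersections are singletons.
\item Let $H\le\Aut(a)$ fix a nonempty set $u\subseteq\Omega_a$. There is a
reduced prestrategy $R$ such that $\D R$ is the orbit of an element with
trace $u$ and stabilizer $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The traces of $[s,\theta]$ and $[t,\chi]$ meet iff
$\chi\theta^{-1}=(\partial\psi)^{-1}\partial\varphi$ for some $\varphi$ out
of $s$ and $\psi$ out of $t$. This is the factorization required by $\perp$.

(b) After transport along a common point, two traces that meet take the form
$\tr[s]$ and $\tr[t]$ with $\partial s=\partial t$. Their common points then
correspond bijectively to the morphisms out of $(s,t)$ in the pullback.

(c) The objects of $R$ are the orbits $H\omega$ in $u$, sent to the codomain
of $\omega$. Its morphisms are the orbits of pairs
$(\omega,\omega')\in u^2$, going from $H\omega$ to $H\omega'$ and sent to
$\omega'\omega^{-1}$. By freeness, once $\omega$ is fixed, each morphism out
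of $H\omega$ has a unique representative $(\omega,\omega')$. So composition
is well defined, and $R$ is connected and reduced. The element
$[H\omega,\omega]$ has trace $u$. It is fixed by $g$ iff
$\omega g^{-1}\in H\omega$, that is, iff $g\in H$.
\end{proof}

\subsubsection{The local description}
Let $\Omega_a^-$ and $\Omega_a^+$ be the sets of negative and of positive
morphisms in $\Omega_a$.

\begin{proposition}\label{prop:local}
Given $A,A_-,A_+$, the pairs $(\U_A,\T_A)$ making $A$ thin correspond
bijectively to the families of spaces $A_a$ on $\Omega_a$, invariant under
transport, in which $\Omega^-_a$ is total and $\Omega^+_a$ is co-total.

A prestrategy is in $\U_A$ iff its traces are uniform, and in $\T_A$ iff it
is reduced and its traces are total. Moreover $(A^\perp)_a=(A_a)^\perp$.
\end{proposition}
\begin{proof}
For an invariant family $\mathcal F$ of subsets, let $P(\mathcal F)$ be the
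class of prestrategies with all traces in $\mathcal F$, and $R(\mathcal F)$
the subclass of reduced ones. By Lemma~\ref{lem:traces}(c) with $H$ trivial,
each nonempty member of $\mathcal F$ is a trace of a member of
$R(\mathcal F)$.

Given a thin structure, let $\cU$ and $\cT$ be the families of traces of
$\U_A$ and $\T_A$. The identity functor of $A$ lies in $\U_A$ and in
$\U_A^\perp$, so both classes have a trace at each object.
Lemma~\ref{lem:traces}(a) gives $\U_A^\perp=P(\cU^*)$, whose traces are
exactly $\cU^*$. Applying it again gives $\U_A=P(\cU^{**})$ and
$\cU=\cU^{**}$. All members of $\T_A$ and $\T_A^{\pperp}$ are reduced, so
Lemma~\ref{lem:traces}(b) similarly gives $\T_A^{\pperp}=R(\cT^\circ)$, then
$\T_A=R(\cT)$ and the closure condition on $\cT$. Finally, the traces of
$A_\pm$ are the transports of the sets $\Omega^\pm$. They cover $\Omega_a$,
because $\theta\in\tr[a',\theta]$.

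Conversely, given spaces, set $\U_A=P(\cU)$ and $\T_A=R(\cT)$. The classes
$P(\cU)$ and $P(\cU^*)$ are each other's $\perp$-orthogonal. Since
$A_-\in R(\cT)$ and $A_+\in R(\cT^\circ)$, the $\pperp$-orthogonals of these
last two classes contain only reduced prestrategies. By
Lemma~\ref{lem:traces}(b), each is the $\pperp$-orthogonal of the other. The
two constructions are inverse by the above.
\end{proof}

\subsubsection{Connectives}
A morphism of $MA$ out of $(a_i)_{i\in I}$ is an element of
$L_I\times\prod_i\Omega_{a_i}$. Here $L_I$ is the set of injections
$I\to\mathbb N$ if $M=\Fam$, and of bijections $I\to\{0,\dots,|I|-1\}$ if
$M=\Sym$. The spaces of $A\with B$ are those of $A$ and $B$, and
\begin{equation}\label{eq:conn}
\begin{aligned}
(A\otimes B)_{(a,b)}&=A_a\otimes B_b,\\
(MA)_{(a_i)_I}&=\widehat{L_I}\otimes\textstyle\bigotimes_{i\in I}A_{a_i}.
\end{aligned}
\end{equation}
Indeed, these families satisfy the conditions of
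Proposition~\ref{prop:local} by Lemma~\ref{lem:spaces}. The traces of
$S\times T$ are the products of traces, and those of $MS$ are the sets
$L_I\times\prod_iu_i$ with each $u_i$ a trace of $S$. Every tuple of
uniform, or total, sets $u_i$ occurs, since $\U_A$ and $\T_A$ are closed
under sums. So the generating prestrategies have exactly the orthogonals
prescribed by these spaces.

\begin{example}\label{ex:pure}
Let $P_0=o$ and $P_{k+1}=P_k\tto o\cong(\Sym P_k)^\perp$. We identify finite
sets with initial segments of $\mathbb N$ through fixed enumerations.

An object of $P_1$ is a finite set $X$, and its space is flat on $L_X$. An
object of $P_2$ is a family $(X_j)_{j\in J}$. Its space is
$(\widehat{L_J}\otimes Q)^\perp$, with $Q$ flat on $\prod_jL_{X_j}$. So its
total sets are the graphs of the functions $Q\to L_J$, and its uniform sets
are those containing such a graph.
\end{example}

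In words, a strategy on $P_2$ may number its own calls by any function of
the numbers chosen by its environment.

\subsection{The Embedding}

\begin{definition}
Let $A$ be a thin groupoid. A subgroup of $\Aut(a)$ is \textbf{thin} if it
fixes some total set of $A_a$, as a set. The thin subgroups form a kit
$\cK_A$. An action of $A$ is \textbf{thin} if all its stabilizers are thin.
A distributor $A\to B$ is \textbf{thin} if it is so as an action of
$A\lin B$.
\end{definition}

By choosing one element in each orbit, we see that an action $X$ is thin iff
it has a \textbf{certificate}: an assignment of a total set $\rho(x)$ of
$A_a$ to each $x\in X(a)$, commuting with transport.

A positive morphism $(F,\phi):S\to T$ induces the map $\D S\to\D T$ sending
$[s]$ to $[Fs,\phi_s]$. This makes $\D-$ a pseudofunctor $\Thin\to\Dist$; see
\cite{CF24}, or Appendix~\ref{app:psf} for the present formulation.

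\begin{theorem}\label{thm:embed}
For all thin groupoids $A$ and $B$, the functor
$\D-:\Thin(A,B)\to\Dist(A,B)$ is fully faithful, and its essential image
consists of the thin distributors.
\end{theorem}
\begin{proof}
Let $S,T$ be strategies on $C=A\lin B$. As $T$ is reduced, the
representatives $(t,\theta)$ of an element $y\in\D T(c)$ correspond
bijectively to the points $\theta$ of $\tr y$. This total set meets
$\Omega^+_c$ once. So $y$ has a unique representative with $\theta$
positive.

Now let $f:\D S\to\D T$. A positive morphism inducing $f$ must have
$(Fs,\phi_s)$ equal to the positive representative of $f[s]$, so we take
this as a definition. For $\chi:s\to s'$, naturality of $f$ gives
$[Fs,\phi_s(\partial\chi)^{-1}]=[Fs',\phi_{s'}]$. Hence there is
$F\chi:Fs\to Fs'$ with
$\partial F\chi\circ\phi_s=\phi_{s'}\circ\partial\chi$. It is unique because
$T$ is reduced, and uniqueness makes $F$ a functor. So exactly one positive
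morphism induces $f$.

The trace is a certificate for $\D S$. Conversely, a thin action is a sum of
orbits with thin stabilizers. Lemma~\ref{lem:traces}(c) realizes each orbit
by a reduced prestrategy with total traces, and their sum is a strategy by
Proposition~\ref{prop:local}.
\end{proof}

It follows that identity distributors are thin and that thin distributors
compose. So thin groupoids, thin distributors and \emph{all} natural
transformations form a bicategory $\TDist$, and $\D-:\Thin\to\TDist$ is a
biequivalence which is the identity on objects.

\section{Linear Logic Structure}\label{sec:ll}

The $2$-cells of $\TDist$ are those of $\Dist$. To lift a coherent structure
from $\Dist$, it therefore suffices to lift its operations on objects and to
check that its $1$-cells are thin. Its $2$-cells, their invertibility and
their equations are then inherited. Only universal properties need a
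separate argument.

\subsection{Classical Differential Linear Logic}

\subsubsection{Constructing thin distributors}
Call a functor $F:B\to A$ between thin groupoids \textbf{admissible} if, for
each $b$, inverse image along $F:\Omega_b\to\Omega_{Fb}$ preserves uniform
sets and total sets.

\begin{lemma}\label{lem:thin}
If $F$ is admissible, then $F^*$ is thin. If $X:A\to B$ and $X':A'\to B'$
are thin, then so are their product $A\otimes A'\to B\otimes B'$, the
distributor $MX:MA\to MB$, and the transpose $B^\perp\to A^\perp$ of $X$.
\end{lemma}
\begin{proof}
We give certificates, whose values are total by Lemma~\ref{lem:maps}(a,b)
and \eqref{eq:conn}. To $f\in A(a,Fb)$ assign
$\{(F\omega\circ f,\omega)\mid\omega\in\Omega_b\}$. Let $\rho,\rho'$ be
certificates for $X,X'$. To $(x,x')$ assign $\rho(x)\times\rho'(x')$. To an
element $(\pi,(x_i))$ of $MX$ assign the product of the sets $\rho(x_i)$ and
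the graph of the bijection $L_J\to L_I$, $\ell\mapsto\ell\pi$. All three
assignments commute with transport. Finally, $A\lin B$ and
$B^\perp\lin A^\perp$ have the same spaces up to the order of the factors.
\end{proof}

The following functors are admissible:
\begin{itemize}
\item the associativity, unit and symmetry isomorphisms of $\otimes$, and
their inverses;
\item the six functors of Fact~\ref{fact}(a);
\item concatenation $\Sym A\otimes\Sym B\to\Sym(A\with B)$, and its
pseudo-inverse separating the two kinds of entries;
\item the inclusion $\Sym A\to\Fam A$, and its pseudo-inverse listing a
family by increasing index.
\end{itemize}
Indeed, each of them carries along the factors $\Omega_{a_i}$ up to order,
and computes the new indices from the old indices alone. So the inverse
image of a set $L\times\prod_iu_i$, where $L$ is the set of all choices of
indices, is a set $L'\times\prod_iu_i$ of the same kind. This suffices by
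\eqref{eq:conn}.

If $F$ is the inclusion of a union of connected components, preserving
spaces, then it is admissible both as $B\to A$ and as $B^\perp\to A^\perp$.
So $F^*:A\to B$ and its transpose $B\to A$ are both thin. This covers the
injections into $A\with B$, and also $\eta:A\to\Sym A$.

\subsubsection{The model}
We call a symmetric monoidal closed bicategory \textbf{$*$-autonomous} if it
has an object $\bot$ for which all the canonical maps
$A\to(A\lin\bot)\lin\bot$ are equivalences.

\begin{theorem}\label{thm:dill}
The bicategory $\Thin$ is $*$-autonomous with finite biproducts, and $\oc$
is a linear exponential pseudocomonad with a codereliction. The
pseudofunctor $\D-$ preserves this structure up to equivalence. It induces a
locally fully faithful cartesian closed pseudofunctor $\Thin_\oc\to\Esp$.
\end{theorem}
\begin{proof}
We work in $\TDist$. The symmetric monoidal structure lifts by
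Lemma~\ref{lem:thin}. Currying in $\Dist$ only rebrackets $A\times B\times
C$, and $(A\otimes B)\lin C$ has the same spaces as $A\lin(B\lin C)$. So
currying preserves and reflects thinness, and $\TDist$ is closed. Take
$\bot=1$. Then $A\lin\bot\cong A^\perp$, and the canonical map becomes the
identity distributor $A\to A^{\perp\perp}=A$.

A distributor into or out of $A\with B$ is thin iff its two components are.
So biproducts lift, with zero object $\top$. Thin distributors are closed
under sums, so coproducts in the hom-categories also lift.

We have checked that $\Sym$ preserves thin distributors and that all the
$1$-cells in Fact~\ref{fact}(a) are thin. Hence $\Sym$ is a linear
exponential pseudocomonad on $\TDist$ with a codereliction. The forgetful
pseudofunctor to $\Dist$ preserves all of this by construction. The
equivalence $\Sym A\simeq\Fam A$ is thin in both directions, so the
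structure transports to $\Fam$. Appendix~\ref{app:exp} checks that under
$\Thin\simeq\TDist$, the resulting pseudocomonad is the $\oc$ of
\cite{CF23}.

Thus $\Thin_\oc$ is biequivalent to the Kleisli bicategory of $\Sym$ on
$\TDist$, whose hom-categories are full subcategories of those of $\Esp$.
Products in both are given by $\with$. Currying in $\Esp$ combines linear
currying with the equivalence $\Sym(A\with B)\simeq\Sym A\otimes\Sym B$,
which is thin in both directions. So the cartesian closed structure of
$\Esp$ restricts.
\end{proof}

\subsubsection{Fixpoints}
Thinness is a condition on single elements, and a thin structure is given
object by object. Both therefore pass to increasing unions.

\begin{proposition}\label{prop:fix}
\begin{enumerate}[(a)]
\item For $F\in\Thin_\oc(\Gamma\with A,A)$, the endofunctor
$X\mapsto F\circ\langle\id,X\rangle$ of $\Thin_\oc(\Gamma,A)$ has an initial
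algebra, preserved by the embedding in $\Esp$.
\item If $\Phi(Z)$ is built from $Z$ and thin groupoids using $(-)^\perp$,
$\otimes$, $\with$ and $\oc$, then $\Phi(D)=D$ for some thin groupoid $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The corresponding endofunctor $G$ of $\Esp(\Gamma,A)$ is built from
sums, $\Sym$ and composition with fixed distributors. These preserve
colimits of chains. They also preserve monomorphisms, since a monomorphism
between actions of a groupoid is the inclusion of a summand. So the initial
$G$-algebra is the union of the thin distributors $G^n(\emptyset)$. Each of
its elements occurs at a finite stage with the same stabilizer, so it is
thin. It remains initial among thin algebras.

(b) Write $A\sqsubseteq B$ if $A$ is a union of components of $B$ with the
same polarities and spaces. By \eqref{eq:conn} and
Proposition~\ref{prop:local}, all four connectives are monotone for
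$\sqsubseteq$ and preserve unions of chains. Take
$D=\bigcup_n\Phi^n(\top)$.
\end{proof}

\subsection{The Free Exponential}

One might expect Fact~\ref{fact}(b) to lift as well. However, by
\eqref{eq:conn}, a strategy on $\oc A$ behaves in each copy independently of
how the copies are numbered. A comonoid may instead treat its two outputs
differently. The cofree one must therefore remember how each copy was
produced.

\subsubsection{Trees}
Define $\Tree A$ as $\Fam A$ was defined, with the same rule for polarities,
but indexing families by the sets of leaf addresses of finite planar binary
trees. Each internal node has two children, and the empty tree is allowed.

For $a=(a_i)_{i\in I}$ we have $\Omega_a=B_I\times\prod_i\Omega_{a_i}$,
where $B_I$ is the set of trees with leaves labelled bijectively by $I$. If
$|I|\le1$, then $B_I$ is a singleton. Otherwise
$B_I=\coprod B_J\times B_{J'}$, over the ordered partitions $(J,J')$ of $I$
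into two nonempty parts. We define the space $E_I$ of $a$ by recursion:
$E_\emptyset$ is the one-point space, and
\[
E_{\{i\}}=A_{a_i},\qquad E_I=\sum_{(J,J')}E_J\otimes E_{J'}
\quad(|I|\ge2).
\]
These spaces are invariant under transport. By induction and
Lemma~\ref{lem:spaces}, $B_I\times\prod_i\Omega^-_{a_i}$ is total, and
$\{b\}\times\prod_i\Omega^+_{a_i}$ is co-total for each $b\in B_I$. So
$\Tree A$ is a thin groupoid.

\subsubsection{The comonoid}
Let $g:\Tree A\otimes\Tree A\to\Tree A$ join two nonempty trees under a new
root, and treat the empty tree as a unit. Reading the leaves from left to
right gives an equivalence of groupoids $e:\Tree A\to\Sym A$, which takes
$g$ to concatenation. So $\Tree A$ is a cofree symmetric pseudocomonoid on
$A$ in $\Dist$, with comultiplication $g^*$. Its counit and its map
$d:\Tree A\to A$ come from the inclusions of the trees with zero leaves and
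with one leaf.

These three distributors are thin. The last two come from inclusions of
components. On the sets $\Omega$, the functor $g$ is the inclusion of a
summand or an isomorphism of spaces, so it is admissible.

\begin{theorem}\label{thm:free}
For every thin groupoid $A$, $\Tree A$ is the cofree symmetric
pseudocomonoid on $A$ in $\Thin$. In contrast, for $A=o\tto o$, the
pseudocomonoid $\oc A$ with its dereliction is not cofree on $A$.
\end{theorem}
\begin{proof}
Let $(C,\Delta)$ be a symmetric pseudocomonoid in $\TDist$, and let
$X:C\to\Tree A$ be a pseudomorphism in $\Dist$. By Fact~\ref{fact}(b), it
suffices to show that $X$ is thin whenever $d\circ X$ is. We prove by
induction that its restriction $X_n$ to trees with $n$ leaves is thin. Up to
isomorphism, $X_0$ is the counit of $C$ and $X_1$ is $d\circ X$.

Let $n\ge2$. For $0<k<n$, consider the distributor $X(c,g(t,t'))$, where $t$
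has $k$ leaves and $t'$ has $n-k$. It is isomorphic to
$(X_k\otimes X_{n-k})\circ\Delta$, so it has a certificate $\rho_k$. Given
$x\in X_n(c,a)$ and an ordered partition $(J,J')$ of the leaves of $a$ into
nonempty parts, choose $\theta:a\to g(t,t')$ sending $J$ onto the leaves of
$t$. Set
\[
r_J=\{(\gamma,\,g(\omega,\omega')\circ\theta)\mid
(\gamma,\omega,\omega')\in\rho_{|J|}(\theta\cdot x)\}.
\]
This set is total in $C_c\lin E_J\otimes E_{J'}$. Two choices of $\theta$
differ by a morphism $g(\beta,\beta')$, and $\rho_{|J|}$ commutes with
transport, so $r_J$ does not depend on the choice. Hence
$x\mapsto\bigcup_Jr_J$ commutes with transport. By Lemma~\ref{lem:maps}(c),
it is a certificate for $X_n$.

For the second claim, we may replace $\oc A$ with $\Sym A$. If it were
cofree, there would be a thin pseudomorphism $\Tree A\to\Sym A$ over $A$. By
Fact~\ref{fact}(b), it would be isomorphic to the equivalence induced by $e$.
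Composing with its transpose, restriction along $e$ would send thin actions
of $(\Sym A)^\perp$ to thin actions of $(\Tree A)^\perp$.

Take $A=P_1$, so that $(\Sym A)^\perp\cong P_2$. Let $H=\mathbb Z/4$ act by
translation on the object $(X_0,X_1)$ with $X_j=\{j,j+2\}$. The element $2$
exchanges the points of each $X_j$, so $H$ acts freely on
$Q=L_{X_0}\times L_{X_1}$. Hence there is an equivariant function
$Q\to L_{\{0,1\}}$, and $H$ is thin in $P_2$ by Example~\ref{ex:pure}. In
$(\Tree A)^\perp$, at the corresponding tree, each total set lies in one of
two summands by Lemma~\ref{lem:spaces}(b). The generator of $H$ exchanges
these summands, so $H$ is not thin there. The orbit with stabilizer $H$
gives a contradiction.
\end{proof}

\section{Comparison with Stable Species}\label{sec:stable}

We now study the kits $\cK_A$ of the closed formulas of
Section~\ref{sec:kits}. By Theorem~\ref{thm:embed}, they determine the image
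of thin spans at those formulas.

\subsection{Thin Subgroups of Closed Formulas}

\subsubsection{Decidability}
Nothing is lost by interpreting formulas with $\Sym$ in place of $\Fam$.
Indeed, by Lemma~\ref{lem:thin}, the connectives preserve those equivalences
of groupoids that induce thin distributors in both directions, and
$\Sym A\to\Fam A$ is such an equivalence. So the two interpretations of a
formula are related by one, and have corresponding thin subgroups.

\begin{proposition}\label{prop:dec}
Given a closed formula $A$, an object $a$ and a subgroup $H\le\Aut(a)$, it
is decidable whether $H$ is thin.
\end{proposition}
\begin{proof}
With $\Sym$, the set $\Omega_a$ is finite. Compute the space $A_a$ by
induction on $A$, using \eqref{eq:conn} and the definition of the dual. Then
test its total sets.
\end{proof}

\subsubsection{Elements of prime order}
Our main way to build invariant sets is to let the environment break the
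symmetry in one factor, and to use its answer in the other.

\begin{lemma}\label{lem:seq}
Let a group $H$ act on spaces $X$ and $Y$ by automorphisms. If $X$ has an
invariant co-total set $v$ on which $H$ acts freely, then $X\otimes Y$ has
an invariant co-total set.
\end{lemma}
\begin{proof}
By freeness, we can choose co-total sets $v_\omega$ of $Y$, for
$\omega\in v$, with $v_{h\omega}=hv_\omega$. The set
$\bigcup_{\omega\in v}\{\omega\}\times v_\omega$ is invariant. Its points in
$u\times u'$ are the $(\omega,\omega')$ with $\omega\in u\cap v$ and
$\omega'\in u'\cap v_\omega$. There is at least one if $u,u'$ are uniform,
and exactly one if they are total.
\end{proof}

\begin{proposition}\label{prop:boolean}
For every closed formula $A$, we have $\cS_A=\cK_A^{\perp\perp}$. In
particular, for closed formulas $A,B$, the category $\Thin_\oc(A,B)$ embeds
fully faithfully in $\SEsp(A,B)$.
\end{proposition}
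\begin{proof}
All automorphism groups are finite, so two subgroups meet trivially iff they
share no element of prime order. Hence, for any kit $\cK$, a subgroup is in
$\cK^{\perp\perp}$ iff each of its elements of prime order lies in a member
of $\cK$.

Call an automorphism \emph{allowed} if it lies in a member of $\cS_A$.
Identities are allowed. For an element of prime order, the definitions in
Section~\ref{sec:kits} give three rules:
\begin{itemize}
\item it is allowed in exactly one of $A$ and $A^\perp$;
\item $(h_1,h_2)$ is allowed in $A\otimes B$ iff $h_1$ and $h_2$ are
allowed;
\item $(\pi,(h_i))$ is allowed in $\Sym A$ iff $h_i$ is allowed whenever
$\pi i=i$.
\end{itemize}
In the last rule, the composites around the other cycles are identities
because the order is prime.

We show by induction on $A$ that an element $h$ of prime order fixes a total
set if it is allowed, and a co-total set otherwise. The claim is self-dual,
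and the cases of $o$, $\top$ and $\with$ are immediate. For $\otimes$ and
$\Sym$, the space is a product \eqref{eq:conn} whose factors are permuted by
$h$.

Suppose $h$ is allowed. In each factor fixed by $h$, choose an invariant
total set, using the induction hypothesis, or taking $L_I$ itself in
$\widehat{L_I}$. In each other orbit of factors, choose a total set in one
factor and transport it to the others. The product of these sets is
invariant and total.

Suppose $h$ is not allowed. Then some fixed factor $A_{a_i}$ has a component
$h_i$ that is not allowed. In particular $h_i\ne\id$, so it has the same
order as $h$. By induction it fixes a co-total set, on which
$\langle h\rangle$ acts freely. Lemma~\ref{lem:seq} applies to this factor
and the product of the others.

Finally, $h$ cannot fix both a total and a co-total set, as it would fix
their common point in $\Omega_a$. So $h$ is allowed iff $\langle h\rangle$
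is thin, which gives $\cS_A=\cK_A^{\perp\perp}$.
\end{proof}

\subsection{A Cohomological Obstruction}

We have seen that stable species test thinness on subgroups of prime order.
We now construct groups for which even testing all proper subgroups is not
enough.

\subsubsection{The group}
Let $n\ge2$ and $H=\Ft^{\,n}$, and let $\Lambda$ be the set of nonzero
linear forms $H\to\Ft$. For $\lambda\in\Lambda$, consider the object
$b_\lambda=(X_j)_{j\in J}$ of $P_2$ with
\[
J=H\sqcup\{*\},\qquad X_*=\Ft,\qquad X_j=\emptyset\quad(j\in H).
\]
Let $h\in H$ act on $b_\lambda$ by translating $H\subseteq J$ and by adding
$\lambda(h)$ on $X_*$. By Example~\ref{ex:pure}, the space of $b_\lambda$ is
carried by $Q_\lambda\times O_\lambda$, where $Q_\lambda\cong\Ft$ has the
action $q\mapsto q+\lambda(h)$, and $H$ acts freely on $O_\lambda=L_J$. Its
total sets are the graphs of the functions $Q_\lambda\to O_\lambda$, and
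every uniform set contains one.

Let $a=(b_\lambda)_{\lambda\in\Lambda}$, an object of $P_3$. Acting on all
the $b_\lambda$ at once and fixing $\Lambda$ makes $H$ a subgroup of
$\Aut(a)$. By \eqref{eq:conn}, a set
\[
w\subseteq L_\Lambda\times\prod_\lambda(Q_\lambda\times O_\lambda)
\]
is total iff it meets $L_\Lambda\times\prod_\lambda\mathrm{graph}(f_\lambda)$
exactly once for each family of functions $f_\lambda$. Apart from the factor
$L_\Lambda$, this is the unique fixed point condition studied by Baumeler
and Wolf for classical processes without causal order \cite{BW}. Such
processes need not query any fixed $f_\lambda$ first, so we cannot exclude
invariant ones by looking at a first query.

\subsubsection{The obstruction}
We use cup products and two standard facts \cite{Brown,AM}. A free module
over the group algebra of a finite group has no cohomology in positive
degrees. The ring $\mathrm H^*(H,\Ft)$ is the symmetric algebra on
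$\mathrm H^1(H,\Ft)=\mathrm{Hom}(H,\Ft)$, hence an integral domain.

\begin{proposition}\label{prop:cohom}
The subgroup $H\le\Aut(a)$ is not thin, but all its proper subgroups are.
\end{proposition}
\begin{proof}
A proper subgroup lies in the kernel of some $\lambda\in\Lambda$. It then
fixes the co-total set $\{0\}\times O_\lambda$ of $b_\lambda$, and acts
freely on it. By Lemma~\ref{lem:seq}, it fixes a co-total set of
$(\Sym P_2)_a$, that is, a total set of $(P_3)_a$.

Suppose now that $H$ fixes a total set $w$. Let $W_\lambda$ be the
$\Ft$-vector space with basis $Q_\lambda\times O_\lambda$. Identify a subset
of the basis with its sum, and let $V_\lambda\subseteq W_\lambda$ be the
submodule spanned by the graphs of functions. Let
$\varepsilon_\lambda:V_\lambda\to\Ft$ add up the coefficients of the basis
vectors in $\{0\}\times O_\lambda$. It takes the value $1$ on every graph,
so it is $H$-invariant.

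Define a linear form on $\bigotimes_\lambda W_\lambda$ by sending a basis
vector $m$ to the parity of the number of $\ell\in L_\Lambda$ with
$(\ell,m)\in w$. This form is invariant because $w$ is. It takes the value
$1$ on every tensor product of graphs because $w$ is total. Hence
$\varepsilon=\bigotimes_\lambda\varepsilon_\lambda$ factors into maps of
$H$-modules
\[
\textstyle\bigotimes_\lambda V_\lambda\longrightarrow
\bigotimes_\lambda W_\lambda\longrightarrow\Ft .
\]
The group $H$ permutes the basis of the middle term freely. So $\varepsilon$
induces the zero map on cohomology in positive degrees.

On the other hand, fix $z\in O_\lambda$ and set
\[
c_\lambda(h)=h\cdot(0,z)-(0,z)=(\lambda(h),hz)+(0,z).
\]
If $\lambda(h)=1$, this is a graph. If $\lambda(h)=0$, it is the sum of the
two graphs $(0,hz)+(1,z)$ and $(0,z)+(1,z)$. So $c_\lambda$ takes values in
$V_\lambda$, and $\varepsilon_\lambda\circ c_\lambda=\lambda$. It is a
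$1$-cocycle, being a coboundary in $W_\lambda$. The cup product of the
classes $[c_\lambda]$ lies in
$\mathrm H^{|\Lambda|}(H,\bigotimes_\lambda V_\lambda)$. By naturality,
$\varepsilon$ sends it to
\[
\prod_{\lambda\in\Lambda}\lambda\ \in\ \mathrm H^{|\Lambda|}(H,\Ft).
\]
This is a product of nonzero elements of an integral domain, so it is
nonzero, a contradiction.
\end{proof}

\subsection{Simple Types}

A \textbf{simple type} has the form $A=B_1\tto\cdots\tto B_m\tto o$ with
each $B_k$ a simple type. Its \textbf{order} is $0$ if $m=0$, and otherwise
one more than the largest order of a $B_k$.

\begin{theorem}\label{thm:order}
Let $A$ be a simple type.
\begin{enumerate}[(a)]
\item If $A$ has order at most $2$, then $\cK_A=\cS_A$.
\item If $A$ has order at least $3$, then for each $n\ge2$ the kit $\cS_A$
contains a group $(\mathbb Z/2)^n$ that is not thin, although all its proper
subgroups are.
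\end{enumerate}
Hence, for simple types $A$ and $B$, the embedding
$\Thin_\oc(A,B)\to\SEsp(A,B)$ is an equivalence iff $A\tto B$ has order at
most $2$.
\end{theorem}
\begin{proof}
We have $A^\perp\cong\bigotimes_k\Sym B_k$.

(a) By \eqref{eq:conn}, types of order at most $1$ have flat spaces. So
$A_a=(\widehat L\otimes Q)^\perp$, where $Q$ is flat and $\Aut(a)$ acts on
$L$ and $Q$ separately. As in Example~\ref{ex:pure}, the total sets are the
graphs of the functions $Q\to L$. Let $H\in\cS_A(a)$. If $h\in H$ fixes
$q\in Q$, then it fixes the co-total set $L\times\{q\}$. Then
$\langle h\rangle\in\cK_{A^\perp}\subseteq\cS_A^\perp$ by
Proposition~\ref{prop:boolean}, so $h=\id$. Thus $H$ acts freely on $Q$, and
there is an equivariant function $Q\to L$. Its graph shows that $H$ is thin.
The other inclusion is Proposition~\ref{prop:boolean}.

(b) A type of order at least $k$ contains a copy of $P_k$ as a union of
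components, with the same spaces. For $k=0$, take all the lists of arguments
to be empty. For the induction step, choose a $B_j$ of order at least $k-1$.
Take lists in its copy of $P_{k-1}$, and empty lists for the other
arguments. So $A$ contains the groups of Proposition~\ref{prop:cohom}. As
$n\ge2$, their subgroups of prime order are proper, hence thin. They
therefore belong to $\cK_A^{\perp\perp}=\cS_A$.

The last statement follows from Theorem~\ref{thm:embed}, since every
subgroup is the stabilizer of an element of some orbit.
\end{proof}

\section{Conclusion}

Thin spans present a locally full bicategory of distributors. This gives
them the full two-dimensional structure of classical differential linear
logic, of which the cartesian closure proved in \cite{CF23} is one part.
They nevertheless form a model of their own. Their free exponential is not
the usual one, and from order three on they constrain symmetries more
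tightly than stable species do.

Our description of the image is exact and effective, but its algorithm is an
exhaustive search, and we have not determined the complexity of the problem.
We also do not know whether every thin subgroup of $P_3$ fixes a total set
that queries its arguments in a causal order. Finally, it would be
interesting to compare the exponential $\Tree$ with that of thin concurrent
games, where the behaviour of a copy may likewise depend on its address.

\appendices

\section{The Pseudofunctor to Distributors}\label{app:psf}

Two maps out of $\D S$ agree as soon as they agree on the generators $[s]$.
We use this throughout both appendices.

For $S\in\Thin(A,B)$ and $T\in\Thin(B,C)$, define
\[
m:\D{T\odot S}\to\D T\circ\D S,\qquad [(s,t)]\mapsto([s],[t]).
\]
An element of the target is the class of a pair
$([s,(\alpha,\beta)],[t,(\beta',\gamma)])$. The legs over $B$ are related by
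$\perp$. Factoring $\beta'\beta^{-1}$ accordingly, we may change
representatives so that $\beta=\beta'$. Acting by $\beta$, we may then
assume that both are identities. So $m$ is surjective.

Suppose that two pairs of this last form, on $(s,t)$ and $(s',t')$, are
identified by the action of some $\beta$. Then there are $\varphi:s\to s'$
and $\psi:t\to t'$, both lying over $\beta$, that relate their outer
components. The pair $(\varphi,\psi)$ is a morphism of $T\odot S$, so $m$ is
injective.

For naturality, take positive morphisms $(F,F^A,F^B)$ out of $S$ and
$(G,G^B,G^C)$ out of $T$, with horizontal composite $(K,K^A,K^C)$. Write
$K(s,t)=(s',t')$. By the construction in \cite{CF23}, there are
$\chi:Fs\to s'$ and $\chi'\colon Gt\to t'$ such that
\begin{gather*}
\partial_B\chi\circ F^B_s=\partial_B\chi'\circ G^B_t=:\beta,\\
K^A_{s,t}=\partial_A\chi\circ F^A_s,\qquad
K^C_{s,t}=\partial_C\chi'\circ G^C_t .
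\end{gather*}
So the two induced maps send $([s],[t])$ to the class of
\[
\big([s',(K^A_{s,t},\beta)],\ [t',(\beta,K^C_{s,t})]\big).
\]
Acting by $\beta$ shows that this is $m[K(s,t),(K^A_{s,t},K^C_{s,t})]$, as
required.

For any functor $F:B\to A$, the map
\[
\iota_F:\D{\check F}\to F^*,\qquad[b]\mapsto\id_{Fb},
\]
is invertible, with inverse $f\mapsto[b,(f,\id_b)]$. The case $F=\id$ is the
unit constraint. Both sides of the associativity axiom send the generator
given by $(s,t,u)$ to the class of $([s],[t],[u])$. Likewise, both sides of
each unit axiom send the generator given by $s$ to $[s]$.

\section{The Pseudocomonad}\label{app:exp}

The inclusion $\Sym A\to\Fam A$ commutes with $\eta$, and commutes with
$\mu$ up to the renaming of indices that matches each entry with itself. All
diagrams of such renamings commute. Transporting $\Sym$ along this inclusion
therefore gives the pseudocomonad on $\Dist$ with action $\Fam X$, counit
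$\eta^*$ and comultiplication $\mu^*$. Its unit and associativity cells are
the images under $(-)^*$ of the renamings that make $\Fam$ a pseudomonad on
groupoids. In \cite{CF23}, the corresponding cells of $\oc$ are the images
of the same renamings under $F\mapsto\check F$. We compare the two
pseudocomonads in three steps.

\paragraph{The pseudofunctors}
Define
\[
\kappa_S:\D{\Fam S}\to\Fam\D S,\qquad
[(s_i)_I]\mapsto(\id_I,([s_i])_I).
\]
An element of the source over $((a_i)_I,(b_j)_J)$ has a representative whose
family is indexed by $I$, with the identity bijection on the $A$ side. This
representative is unique up to a family of morphisms of $S$. What remains is
a bijection $\pi:I\cong J$ and an element of $\D S(a_i,b_{\pi i})$ for each
$i$. So $\kappa_S$ is invertible.

It is natural in $S$, because $\Fam$ acts on positive morphisms
componentwise. It respects composition: both routes send the generator
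$[(s_i,t_i)_I]$ to the class of the pair formed by $(\id,([s_i]))$ and
$(\id,([t_i]))$. It respects identities in the same way.

\paragraph{Counit and comultiplication}
Let $\nu:N\Rightarrow\Fam$ be $\eta$ or $\mu$, so that $N$ is the identity
or $\Fam\Fam$. In \cite{CF23}, the pseudonaturality cell
\[
\check\nu_B\odot\Fam S\ \cong\ NS\odot\check\nu_A
\]
identifies both pullbacks with $NS$. An object $z$ of $NS$ corresponds to
$(\nu z,\partial_Bz)$ on the left and to $(\partial_Az,z)$ on the right.

Let $\bar z\in N\D S$ have identity bijections, and as entries the
generators given by the entries of $z$. Through $m$, $\kappa$ and $\iota$,
the two generators above become the classes of $(\nu\bar z,\id)$ and
$(\id,\bar z)$. These are the elements that the pseudonaturality cell of
$\nu^*$ in $\Dist$ matches. So $\iota_\eta$ and $\iota_\mu$ are invertible
modifications.

\paragraph{The three laws}
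Each $\iota_F$ sends generators to identities. It follows that $\iota$ is
natural in $F$, is compatible with composition of functors, and takes
$\kappa_{\check F}$ to the canonical isomorphism
$(\Fam F)^*\cong\Fam(F^*)$. So it carries the three cells of $\oc$ to the
three cells induced in $\Dist$ by the same renamings. Hence the
biequivalence $\Thin\simeq\TDist$ identifies $\oc$ with $\Fam$ as
pseudocomonads.

\end{document}
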